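\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\e{\varepsilon}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{\bf Limit laws for the discrepancy of critical random walks on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_k$ be an integer-valued random walk with mean zero and finite variance, let $\alpha=[a_0;a_1,a_2,\dots]$ be irrational, and let $D_N$ be the discrepancy of the first $N$ terms of $\{S_k\alpha\}$. Assuming that the steps generate $\Z$, we prove that $D_N$ is asymptotically normal if and only if $a_n^2/(a_1^2+\cdots+a_n^2)\to0$. For a quadratic irrational $\alpha$ the discrepancy is almost surely asymptotic to a constant times $N^{-1/2}\log N$, and its fluctuations satisfy the central limit theorem and a precise law of the iterated logarithm. For a randomly chosen $\alpha$ the limit distribution is stable of index $1$. The results apply in particular to the simple random walk on the circle.
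\end{abstract}

\noindent\textbf{MSC2020:} 11K38, 11K50, 60G50, 60F05, 60F15

\medskip

\noindent\textbf{Keywords:} random walk, discrepancy, continued fractions, central limit theorem, law of the iterated logarithm, stable law, random Fourier series

\section{Introduction}

Let $X_1,X_2,\dots$ be i.i.d.\ integer-valued random variables with partial sums $S_k$, and let $\alpha$ be irrational. The fractional parts $\{S_k\alpha\}$ form a random walk on the circle, with discrepancy
\[ D_N=\sup_{0\le s<t\le1}\left|\frac1N\sum_{k=1}^N I_{[s,t)}(\{S_k\alpha\})-(t-s)\right| . \]
Berkes and Borda \cite{BB1} discovered that the behavior of $D_N$ changes at $\beta\gamma=2$, where $\beta$ is the tail index of $X_1$ and $\gamma$ is the strong Diophantine type of $\alpha$. In \cite{BB2} they found the limit distribution of $\sqrt N D_N$ and a precise law of the iterated logarithm (LIL) for $\beta\gamma<1$, and more generally whenever the law of the $k$th term is within $O(k^{-1-\delta})$ of the uniform law in the Kolmogorov metric.

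These limit theorems leave out the most classical example, the simple random walk $X_1=\pm1$ of Diaconis \cite{DI} and Su \cite{SU}. A walk with mean zero and finite variance has $\beta=2$, so no choice of $\alpha$ makes it subcritical. In the critical case of a badly approximable $\alpha$, the estimates of \cite{BB1} are
\[ D_N=O\left(\sqrt{\frac{\log\log N}{N}}\log^2N\right),\qquad D_N=\Omega\left(\sqrt{\frac{\log\log N}{N}}\right)\qquad\text{a.s.} \]
More is known for integral norms. Wu and Zhu \cite{WZ} estimated the expected $p$-Wasserstein distance of the empirical measure from uniformity for $p<\infty$. For $p=2$, where Parseval's formula applies, and quadratic irrational $\alpha$, Borda \cite{BO2} found the asymptotics of the mean and the variance of the squared distance.

In this paper we find the limit distribution and the precise almost sure behavior of $D_N$ itself in the critical case, and decide for every irrational $\alpha$ whether $D_N$ is asymptotically normal. We assume throughout that
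\[ \E X_1=0,\qquad 0<\sigma^2=\E X_1^2<\infty,\qquad \gcd(\operatorname{supp}X_1)=1 . \]
The last condition is only a normalization, since a common divisor can be absorbed into $\alpha$. To make the centering terms explicit we will sometimes also assume
\begin{equation}\label{logmoment}
\E X_1^2\log(1+|X_1|)<\infty .
\end{equation}

\begin{thm}\label{theorem1}
Let $\alpha$ be a quadratic irrational. There exist constants $c(\alpha)>0$ and $\tau(\alpha)>0$, depending only on the period of its continued fraction, such that $A_N=\sigma\sqrt N\,\E D_N\sim c(\alpha)\log N$,
\[ \frac{\sigma\sqrt N D_N-A_N}{\sqrt{\log N}}\overset{d}{\longrightarrow}\mathcal N\left(0,\tau(\alpha)^2\right), \]
and for both choices of the sign
\[ \limsup_{N\to\infty}\ \pm\frac{\sigma\sqrt N D_N-A_N}{\sqrt{2\log N\log\log N}}=\tau(\alpha)\quad\text{a.s.} \]
Under \eqref{logmoment} we have $A_N=c(\alpha)\log N+O((\log\log N)^3)$.
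\end{thm}

\noindent In particular,
\[ D_N\sim\frac{c(\alpha)}{\sigma}\cdot\frac{\log N}{\sqrt N}\quad\text{a.s.} \]
This is quite different from i.i.d.\ samples and from the walks in \cite{BB2}. Here the leading term of the discrepancy is deterministic, the iterated logarithm appears only in the second order term, and the step distribution enters the constants only through $\sigma$. The numbers $c(\alpha)$ and $\tau(\alpha)$ are obtained as limits; we have no closed formula for them.

For a general irrational $\alpha=[a_0;a_1,a_2,\dots]$ with convergents $p_i/q_i$, put
\[ s_n^2=a_1^2+\cdots+a_n^2, \]
and define $n(N)$ by $q_{n(N)-1}\le\sqrt N<q_{n(N)}$.

\begin{thm}\label{theorem2}
Let $\alpha$ be irrational.
\begin{enumerate}
\item[(i)] There exist constants $u_N$ and $w_N>0$ with $(D_N-u_N)/w_N\overset{d}{\longrightarrow}\mathcal N(0,1)$ if and only if
\begin{equation}\label{lindeberg}
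a_n/s_n\to0\quad\text{as }n\to\infty .
\end{equation}
In this case we can take $u_N=\E D_N$ and $w_N^2=\Var D_N\asymp s_{n(N)}^2/N$.
\item[(ii)] If $\alpha$ is badly approximable, then for both choices of the sign
\[ \limsup_{N\to\infty}\ \pm\frac{D_N-\E D_N}{\sqrt{2\Var D_N\log\log N}}=1\quad\text{a.s.} \]
\end{enumerate}
\end{thm}

\noindent Condition \eqref{lindeberg} is familiar from Beck's central limit theorem (CLT) for the deterministic rotation \cite{BE}. It holds for all badly approximable numbers and for Euler's number $e$, but it fails for almost every $\alpha$. The next result describes what happens for a random $\alpha$. Let $B^\circ$ be a Brownian bridge, write $\osc f=\sup f-\inf f$, and put
\begin{equation}\label{xi}
\xi=2\osc_{0\le t\le1}\left(\int_0^tB^\circ(u)\,\mathrm du-t\int_0^1B^\circ(u)\,\mathrm du\right),\qquad \kappa=\frac{6}{\pi^2}\,\E\xi .
\end{equation}

\begin{thm}\label{theorem3}
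Assume \eqref{logmoment}, and let $\alpha$ be uniformly distributed on $(0,1)$ and independent of the walk. With a suitable universal constant $c_0$,
\[ \frac{\sigma\sqrt N D_N}{\kappa\log N}-\log\log N-c_0 \]
converges in distribution to the stable law with characteristic function $\exp(-\frac\pi2|u|-iu\log|u|)$.
\end{thm}

\noindent Thus $\sigma\sqrt ND_N/(\log N\log\log N)\to\kappa$ in probability. This is a random walk counterpart of Kesten's theorem \cite{KE} on the discrepancy of $\{k\alpha\}$.

The proofs rest on an approximation of $\sigma\sqrt ND_N$ by the oscillation of a Gaussian Fourier series in \emph{two} variables, with frequencies in the lattice $\{(h,h\alpha-p)\}$. The continued fraction cuts this lattice into cones. The cones before a given cut produce a function that varies slowly in the first variable, and those after it a function that varies slowly in the second. The two functions can therefore be maximized almost simultaneously, and the oscillation is nearly a sum of independent terms.

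Deriving a CLT for an optimization problem from approximate additivity is a known method; see Chatterjee and Dey \cite{CD} for first passage percolation in cylinders. The use of the Gauss map in Theorem \ref{theorem3} is in the spirit of Borda's stable laws for maximal Birkhoff sums \cite{BO1}. We refer to \cite{HH} for martingale inequalities, to \cite{BLM} for Gaussian concentration and chaining, and to \cite{IK} for continued fractions.

\section{Lattice points and oscillations}

We may assume $0<\alpha<1$. We write $e(x)=e^{2\pi ix}$, and $\|\cdot\|_p$ for the $L^p$-norm of a random variable. In Sections 2--5 implied constants depend at most on the distribution of $X_1$; in particular, they do not depend on $\alpha$.

Let $\Lambda=\{(h,h\alpha-p):h,p\in\Z\}$. We denote its points by $v=(h,\theta)$, and call $|h/\theta|$ the \emph{slope} of $v\ne0$. Put $v_i=(q_i,\theta_i)$ with $\theta_i=q_i\alpha-p_i$, so that $v_{-1}=(0,-1)$ and $v_0=(1,\alpha)$. Further, let
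\[ \alpha_i=[0;a_{i+1},a_{i+2},\dots],\qquad\delta_i=|\theta_{i-1}|,\qquad\lambda_i=q_i/\delta_i . \]
Recall that $q_{i+2}\ge2q_i$, $\theta_i=-\alpha_i\theta_{i-1}$ and $1/\delta_i=q_i+\alpha_iq_{i-1}$. Hence
\begin{equation}\label{cf}
\tfrac12\le q_i\delta_i\le1,\qquad a_i\le\frac1{q_{i-1}\delta_i}\le a_i+2 .
\end{equation}
By the best approximation property, for every $i\ge0$ and every nonzero $v\in\Lambda$,
\begin{equation}\label{best}
|h|\ge q_i\quad\text{or}\quad|\theta|\ge\delta_i .
\end{equation}
Applying this to differences of lattice points, we get
\begin{equation}\label{count}
\left|\Lambda\cap([-A,A]\times[-B,B])\right|\ll(1+A/q_i)(1+B/\delta_i).
\end{equation}
Define the cones, lines and quadrants
\[ \begin{split} C_i&=\{v\in\Lambda\setminus\{0\}:\lambda_{i-1}<|h/\theta|\le\lambda_i\},\qquad L_i=\{\ell v_{i-1}:0\ne\ell\in\Z\},\\ K_i&=\{v\in\Lambda:|h|\ge q_i/9,\ |\theta|\ge\delta_i/9\}, \end{split} \]
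and put $C_I=\bigcup_{i\in I}C_i$ for an interval $I$ of positive integers. Note that $\lambda_0=1$. The \emph{dyadic pieces} of $K_i$ are the sets on which $2^r\le9|h|/q_i<2^{r+1}$ and $2^{r'}\le9|\theta|/\delta_i<2^{r'+1}$, where $r,r'\ge0$. On such a piece $|h\theta|\asymp2^{r+r'}$, and by \eqref{count} the piece and its sumset have $O(2^{r+r'})$ elements.

\begin{lem}\label{cones}
\begin{enumerate}
\item[(i)] Points of slope at most $\lambda_i$ satisfy $|\theta|\ge\delta_i$, and points of slope at least $\lambda_i$ satisfy $|h|\ge q_i$. Points with slope in $[\lambda_i/9,9\lambda_i]$ belong to $K_i$.
\item[(ii)] $L_i\subseteq C_i\subseteq L_i\cup K_{i-1}\cup K_i$.
\item[(iii)] The sum of $1/|h\theta|$ over the points of $K_i$ with $|h\theta|\le T$ is $O(\log^2(2+T))$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (i) is immediate from \eqref{best}, and (iii) follows by summing over dyadic pieces. The slope of $v_{i-1}$ is $q_{i-1}/\delta_i$, so $L_i\subseteq C_i$. If $v\in C_i\setminus L_i$, then $\det(v,v_{i-1})$ is a nonzero integer, hence $|h|\delta_i+|\theta|q_{i-1}\ge1$. Thus $|h|\ge q_i/2$ or $|\theta|\ge\delta_{i-1}/2$. By (i), $v\in K_i$ in the first case and $v\in K_{i-1}$ in the second.
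\end{proof}

The functions $e(v\cdot x)$, $v\in\Lambda$, of $x=(x_1,x_2)\in\R^2$ are periodic with respect to $\Lambda^*=\{(\ell-k\alpha,k):k,\ell\in\Z\}$. For a function $P$ on $\R^2$ put
\[ \Omega_j(P)=\sup_{x,\ |y|\le2/q_j}|P(x_1+y,x_2)-P(x)|,\qquad\Omega_j'(P)=\sup_{x,\ |y|\le q_j}|P(x_1,x_2+y)-P(x)| . \]

\begin{lem}\label{gluing}
For any continuous $\Lambda^*$-periodic real functions $P,P'$ and any $j\ge0$,
\[ 0\le\osc P+\osc P'-\osc(P+P')\le2\Omega_j(P)+2\Omega_j'(P') . \]
Moreover, $0\le\osc P-\osc P(\cdot,0)\le2\Omega_0'(P)$.
\end{lem}

\begin{proof}
Let $x$ and $x'$ be maximum points of $P$ and $P'$. As $k$ runs through $q_j$ consecutive integers, $k\alpha$ comes within $2/q_j$ of every point mod $1$. After translating $x'$ by a period we may therefore assume $|x_1-x_1'|\le2/q_j$ and $|x_2-x_2'|\le q_j$. The value of $P+P'$ at $(x_1',x_2)$ is then at least $\max P+\max P'-\Omega_j(P)-\Omega_j'(P')$. Minima are treated in the same way. The last claim holds because every point has a translate with $|x_2|\le1=q_0$.
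\end{proof}

We will also use the following inequality of Nikolskii type. If $P$ is a trigonometric polynomial on a torus with spectrum $U$, then Cauchy--Schwarz applied to the coefficients of $P^2$ gives
\begin{equation}\label{nikolskii}
\sup|P|^4\le|U+U|\int|P|^4 ,
\end{equation}
where the integral is with respect to normalized Haar measure.

\section{A Gaussian series}

Let $g_v$, $0\ne v\in\Lambda$, be standard complex Gaussian variables with $\E|g_v|^2=1$, independent except that $g_{-v}=\overline{g_v}$. Let $\rho_v=\rho_{-v}$ be real weights with $|\rho_v|\ll1$. For symmetric sets $U\subseteq\Lambda$ and finite intervals $I$ put
\[ G_U(x)=\sum_{v\in U}\frac{\rho_vg_v}{2\pi^2|h\theta|}e(v\cdot x),\qquad F(I)=\osc G_{C_I},\qquad F_n=F((0,n]) . \]
When all weights equal $1$ we write $F^\circ$ instead of $F$. For a random function $P$ let $\|P\|_*=\|\sup|P|\|_4$. The estimates of the next lemma also show that the series we use converge in this norm. For $T\ge0$ let
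\[ C_i^T=\{\ell v_{i-1}:0<\ell^2\le T\}\cup\{v\in C_i\setminus L_i:|h\theta|\le T\} . \]
All points of $C_i^T$ satisfy $|h\theta|\le T$, and by Lemma \ref{cones} their number is bounded in terms of $T$ alone.

\begin{lem}\label{gaussbounds}
\begin{enumerate}
\item[(i)] If $U\subseteq K_i$ and $|h\theta|>T$ on $U$, then $\|G_U\|_*\ll(1+T)^{-1/5}$.
\item[(ii)] If $U\subseteq C_i\setminus C_i^T$, then $\|G_U\|_*\ll a_i(1+T)^{-1/5}$.
\item[(iii)] If $U\subseteq C_{(0,j]}$ and $U'\subseteq C_{(j,n]}$, then $\|\Omega_j(G_U)\|_4+\|\Omega_j'(G_{U'})\|_4\ll1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{nikolskii}, if $|U+U|\ll Q$ and $|c_v|\ll1/Q$, then
\begin{equation}\label{box}
\Big\|\sum_{v\in U}c_vg_ve(v\cdot x)\Big\|_*\ll Q^{1/4}\Big(\sum_{v\in U}|c_v|^2\Big)^{1/2}\ll Q^{-1/4} .
\end{equation}
Summing this over dyadic pieces gives (i). The coefficient at $\ell v_{i-1}$ is $O(a_i/\ell^2)$, so (ii) follows from (i) and Lemma \ref{cones}.

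In (iii) the points of $K_j$ contribute $O(1)$ by (i). The other points of $U$ satisfy $|\theta|\ge\delta_j$ and $|h|<q_j$. Split them into the strips $2^r\le|\theta|/\delta_j<2^{r+1}$. On such a strip the coefficients of $q_j^{-1}\partial G_U/\partial x_1$ are $O(2^{-r})$, and \eqref{box} applies with $Q=2^r$. Summing over $r\ge0$ bounds $\Omega_j$. For $U'$ we use the strips $2^r\le|h|/q_j<2^{r+1}$, $|\theta|<\delta_j$, and the derivative $q_j\partial/\partial x_2$.
\end{proof}

In particular, $\|G_{C_i}\|_*\ll a_i$, and the squares of the coefficients in $C_i$ sum to $O(a_i^2)$. Hence $F(I)$ is a Lipschitz function of the underlying real Gaussian variables, with constant $O((\sum_{i\in I}a_i^2)^{1/2})$. By Gaussian concentration,
\begin{equation}\label{subgauss}
\log\E\exp\big(y(F(I)-\E F(I))\big)\ll y^2\sum_{i\in I}a_i^2\qquad(y\in\R).
\end{equation}

\begin{lem}\label{additive}
If $I$ is partitioned into intervals $I_1,\dots,I_k$, then $\Delta=\sum_{j=1}^kF(I_j)-F(I)$ satisfies $\|\Delta\|_4\ll k$ and $\Var\Delta\ll k$.
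\end{lem}

\begin{proof}
For $k=2$ this follows from Lemmas \ref{gluing} and \ref{gaussbounds}. In general, merge neighboring intervals in disjoint pairs, and repeat until one interval remains. This writes $\Delta$ as a sum of $k-1$ errors, each bounded in $L^4$. The $O(k2^{-r})$ errors made in round $r$ are independent, since they involve disjoint sets of cones. Thus $\sqrt{\Var\Delta}\ll\sum_r(k2^{-r})^{1/2}\ll\sqrt k$.
\end{proof}

Next, we show that shifting the indices corresponds to applying the Gauss map. The dependence on $\alpha$ is indicated by a subscript.

\begin{lem}\label{shift}
For any $j\ge0$ and $k\ge1$ there is a coupling such that
\[ \left\|F_\alpha^\circ((j,j+k])-F_{\alpha_j}^\circ((0,k])\right\|_4\ll1 . \]
\end{lem}

\begin{proof}
Let primes denote objects belonging to $\alpha_j$. Let $\Phi$ be the linear map with $\Phi v_{-1}'=v_{j-1}$ and $\Phi v_0'=v_j$. Then $\Phi\Lambda'=\Lambda$ and $\Phi v_i'=v_{i+j}$ for all $i$. Explicitly,
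\[ \Phi(h,\theta)=\left((h-z\theta)/\delta_j,\ \pm\delta_j\theta\right),\qquad z=q_{j-1}\delta_j\in[0,1] . \]
So $\delta_j^2$ times the slope of $\Phi v$ differs from the slope of $v$ by at most $1$. Also $|\delta_j^2\lambda_{j+k}-\lambda_k'|\le1$ and $1/2\le\delta_j^2\lambda_j\le1$.

Let $U$ consist of the points of $\Lambda'$ with slope in $(2,\lambda_k'-2]$. Then $U\subseteq C_{(0,k]}'$ and $\Phi U\subseteq C_{(j,j+k]}$. By Lemma \ref{cones} (i), the remaining points of these two sets lie in $K_0'\cup K_k'$ and $K_j\cup K_{j+k}$, respectively, so they contribute $O(1)$.

Put $g_{\Phi v}=g_v'$. The oscillation is invariant under linear changes of $x$, so it remains to compare the coefficients at $v\in U$ and $\Phi v$. Their ratio is $1+O(|\theta/h|)$. Here $|\theta/h|\le(q_{i-1}')^{-2}$ on $C_i'$, and $|\theta/h|\le(q_{i-1}')^{-2}/a_i'$ on $L_i'$. By Lemma \ref{gaussbounds}, the difference of the two series has norm $\ll\sum_i(q_{i-1}')^{-2}\ll1$.
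\end{proof}

\section{The mean and the variance}

Let $\varphi(\theta)=\E e(\theta X_1)$ and $\omega(t)=\E X_1^2\min\{1,t|X_1|\}$. Then $\omega(t)\to0$ as $t\to0$, and $\omega(t)\ge\sigma^2\min\{1,t\}$. Our assumptions give $\varphi(\theta)=1-2\pi^2\sigma^2\theta^2+O(\theta^2\omega(|\theta|))$, and
\begin{equation}\label{phi}
|1-\varphi(\theta)|\asymp\theta^2,\qquad1-|\varphi(\theta)|^2\ll\theta^2\qquad(|\theta|\le1/2).
\end{equation}
From now on $G$ and $F$ refer to the weights
\[ \rho_v=\pi\sigma|\theta|\frac{\sqrt{1-|\varphi(\theta)|^2}}{|1-\varphi(\theta)|}\quad\text{if }|\theta|<1/2,\qquad\rho_v=0\quad\text{otherwise.} \]
They satisfy $|\rho_v-1|\ll\omega(|\theta|)$. The points of $C_i$ with $|\theta|>2^{-i/4}$ have $|h\theta|>q_{i-1}^22^{-i/2}\gg2^{i/2}$. Hence Lemma \ref{gaussbounds} (ii) yields
\begin{equation}\label{universal}
\|F(I)-F^\circ(I)\|_4\ll\sum_{i\in I}\e_ia_i,\qquad\e_i=\omega(2^{-i/4})+2^{-i/10} .
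\end{equation}
Here $\e_i\to0$, and $\sum_i\e_i<\infty$ under \eqref{logmoment}.

\begin{lem}\label{variance}
We have $\E F^\circ(I)\asymp\sum_{i\in I}a_i$. For every fixed $\alpha$, as $n\to\infty$,
\[ \Var F_n\sim\Var F_n^\circ\asymp s_n^2 . \]
\end{lem}

\begin{proof}
The upper bounds are already known. By Jensen's inequality, deleting terms of the series does not increase the expected oscillation. Keep only the terms $\pm v_{i-1}$ with $i\in I$ of a given parity, and set $x_2=0$. The frequencies are then lacunary, so by Sidon's theorem \cite[Chapter VI]{ZY} the oscillation is $\gg$ the sum of the absolute values of the coefficients. By \eqref{cf}, $\E F^\circ(I)\ge c\sum_{i\in I}a_i$ with a universal $c>0$.

Fix large constants $b$ and $T$, and partition $(0,n]$ into intervals with lengths in $[b,2b]$. For such an interval $I$, let $\zeta_I$ be the real standard Gaussian vector that generates the $g_v$, $v\in\bigcup_{i\in I}C_i^T$. Its dimension is bounded. Let $f(t)$ be the expectation of $F_n^\circ$ after $\zeta_I$ is replaced by $t\zeta_I$. The function $f$ is convex, and differentiating the Gaussian density gives $f'(1)=\operatorname{Cov}(F_n^\circ,|\zeta_I|^2)$. If $I^-$ and $I^+$ are the parts of $(0,n]$ before and after $I$, then Lemmas \ref{additive} and \ref{gaussbounds} (ii) give
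\[ \begin{split} f(1)&\ge\E F^\circ(I^-)+\E F^\circ(I^+)+c\sum_{i\in I}a_i-O(1),\\ f(0)&\le\E F^\circ(I^-)+\E F^\circ(I^+)+O\Big(T^{-1/5}\sum_{i\in I}a_i\Big). \end{split} \]
For $b$ and $T$ large enough, $f'(1)\ge f(1)-f(0)\ge\frac c2\sum_{i\in I}a_i$. The variables $|\zeta_I|^2$ are independent and have bounded variances. By Bessel's inequality,
\[ \Var F_n^\circ\gg\sum_I\Big(\sum_{i\in I}a_i\Big)^2\ge s_n^2 . \]

Finally, Lemma \ref{additive} with intervals of an arbitrary fixed length $b$, together with \eqref{universal}, gives
\[ \Var(F_n-F_n^\circ)\ll b\sum_{i\le n}\e_i^2a_i^2+n/b+1 . \]
Since $n\le s_n^2$ and $\e_i\to0$, it follows that $\Var(F_n-F_n^\circ)=o(s_n^2)$.
\end{proof}

\section{Approximation by Gaussian variables}

We begin with a form of Lindeberg's replacement argument. The factors $r_j$ are needed only for the necessity part of Theorem \ref{theorem2}; in this section $r_j=1$ and $z_j=0$.

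\begin{lem}\label{replacement}
Let $\mathbf y_1,\dots,\mathbf y_J\in\R^d$ be martingale differences, and let $\E_j$ denote conditional expectation given the past before step $j$. Let $\mathbf y_1',\dots,\mathbf y_J'$ be independent centered Gaussian vectors. Let $z_j\in\R$ and $r_j=e^{iz_j}(1+O(1/J))$ be adapted, with $\E_jr_j=1$ and $\E_jz_j^2\ll1/J$. Assume that the coordinates of $\mathbf y_j$ and $\mathbf y_j'$ have conditional fourth moments $O(J^{-2})$, and that all entries of $\E_j\mathbf y_j\mathbf y_j^{T}-\E\mathbf y_j'\mathbf y_j'^{T}$ and of $\E_jz_j\mathbf y_j$ are $O(\eta)$. If the partial derivatives of $f$ of orders $1,2,3$ are bounded by $M$, then
\[ \E\Big(r_1\cdots r_J\,f\Big(\sum_j\mathbf y_j\Big)\Big)-\E f\Big(\sum_j\mathbf y_j'\Big)\ll Md^3(J\eta+J^{-1/4}), \]
with a constant depending only on those in the assumptions.
\end{lem}

\begin{proof}
Take the $\mathbf y_j'$ independent of everything else, and put $\mathbf u_j=\sum_{l<j}\mathbf y_l+\sum_{l>j}\mathbf y_l'$. The difference equals
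\[ \sum_{j=1}^J\E\Big(r_1\cdots r_{j-1}\big(r_jf(\mathbf u_j+\mathbf y_j)-f(\mathbf u_j+\mathbf y_j')\big)\Big), \]
and the products $r_1\cdots r_j$ are bounded. Expand $f$ at $\mathbf u_j$ and take conditional expectations. The constant terms cancel. We have $r_j=1+iz_j+O(|z_j|^{3/2}+1/J)$ and $r_j=1+O(|z_j|+1/J)$. By H\"older's inequality, each first order term contributes $O(M(\eta+J^{-5/4}))$ and each second order term $O(M(\eta+J^{-3/2}))$. The remainder contributes $O(Md^3J^{-3/2})$.
\end{proof}

Given $N$, put $n=n(N)$, $R=\lceil s_n\rceil+2$ and $C=10^4$. Let $m$ be the largest index with $q_m\le\sqrt NR^{-C}$, and let $m=0$ if there is none. Define
\[ \mathcal E_N=\sum_{m<i\le n}a_i+\log^3R . \]
Since $q_{n-1}/q_{m+1}\le R^C$, we have
\begin{equation}\label{few}
n-m\ll\log R,\qquad\left|\{i\in(m,n]:a_i>\sqrt R\}\right|\le2C+2 .
\end{equation}
Let $F_n(t)$, $0\le t\le1$, be defined like $F_n$, with the $g_v$ replaced by standard complex Brownian motions $g_v(t)$.

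\begin{lem}\label{approx}
For every irrational $\alpha$ and every $N$ there is a coupling such that
\[ \Big\|\max_{k\le N}\big|\sigma N^{-1/2}kD_k-F_n(k/N)\big|\Big\|_3\ll\mathcal E_N . \]
\end{lem}

\begin{proof}
\emph{Step 1: preliminaries.} We have $\log N\ll\sum_{i\le n}a_i\le R^2$. By \eqref{cf} and \eqref{best}, $|h\theta|\ge1/R$ whenever $0<|h|\le\sqrt N$. Applying this to differences, we see that for $1\le A\le\sqrt N/2$,
\begin{equation}\label{count2}
\left|\Lambda\cap([-A,A]\times[-B,B])\right|\ll1+RAB .
\end{equation}
Consider the exponential sums and martingales
\[ W_k(\theta)=\sum_{j=1}^ke(\theta S_j),\qquad M_k(\theta)=\sum_{j=1}^ke(\theta S_{j-1})(e(\theta X_j)-\varphi(\theta)) . \]
They satisfy
\begin{equation}\label{WM}
(1-\varphi(\theta))W_k(\theta)=M_k(\theta)+\varphi(\theta)(1-e(\theta S_k)) .
\end{equation}
For $0<|\theta|\le1/2$, the Burkholder--Rosenthal inequality and \eqref{phi} give
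\begin{equation}\label{moments}
\E\max_{j\le k}|M_j(\theta)|^4\ll(k\theta^2)^2+k\theta^2,\qquad\Big\|\max_{k\le N}|W_k(\theta)|\Big\|_4\ll\min\Big\{N,\frac{\sqrt N}{|\theta|}\Big\} .
\end{equation}

Let $\chi(y)=\{y\}-1/2$, so that $|\hat\chi(h)|=1/(2\pi|h|)$ for $h\ne0$ and
\[ kD_k=\osc_y\sum_{j=1}^k\chi(S_j\alpha+y) . \]
Put $H=\sqrt N/4$. By Vaaler's theorem \cite{VA} there are trigonometric polynomials $\chi^-\le\chi\le\chi^+$ of degree at most $H$ with $\int_0^1|\chi^\pm-\chi|\ll1/H$. Identify each frequency $0<|h|\le H$ with the point $(h,\theta)\in\Lambda$ for which $|\theta|<1/2$. This point lies in $C_{(0,n]}$ by Lemma \ref{cones} (i). We will approximate both functions
\begin{equation}\label{Zpm}
\sigma N^{-1/2}\sum_{j=1}^k\chi^\pm(S_j\alpha+y)=\sigma N^{-1/2}\sum_{0<|h|\le H}\widehat{\chi^\pm}(h)W_k(\theta)e(hy)+O(1)
\end{equation}
by the same Gaussian polynomial, uniformly in $k\le N$ and $y$. Let $V$ be the set of frequencies in \eqref{Zpm} with $|h\theta|\le R^{20}$, and let $V_0=V\cap C_{(0,m]}$.

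\medskip\noindent\emph{Step 2: frequencies outside $V_0$.} By \eqref{moments} and Lemma \ref{cones}, the contribution of $V\setminus V_0$ to \eqref{Zpm} has $L^4$-norm
\[ \ll\sum_{v\in V\setminus V_0}\frac1{|h\theta|}\ll\sum_{m<i\le n}(a_i+\log^2R)\ll\mathcal E_N . \]

Split the frequencies outside $V$ into $O(R^4)$ nonempty sets $U$ according to the dyadic conditions $A/2<|h|\le A$, $B/2<|\theta|\le B$, where $A\le H$. For each of them $Q=AB>R^{20}$, and $|U+U|\ll RQ$ by \eqref{count2}. Put $c_v=\widehat{\chi^\pm}(h)/(1-\varphi(\theta))$. Then
\[ \sum_{v\in U}|c_v|\ll\frac{RQ}{AB^2}\le\frac{R\sqrt N}Q,\qquad\Gamma_0:=\sum_{v\in U}|c_v|^2(1-|\varphi(\theta)|^2)\ll\frac RQ . \]
By \eqref{WM}, the part of the sum in \eqref{Zpm} belonging to $U$ differs by $O(R\sqrt N/Q)$ from the martingale $Z_k(y)=\sum_{v\in U}c_vM_k(\theta)e(hy)$. The increments of $Z_k(y)$ are also $O(R\sqrt N/Q)$. The conditional variance of the $j$th increment is $\Gamma(S_{j-1}\alpha+y)$, where
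\[ \Gamma(y)=\E\Big|\sum_{v\in U}c_ve(hy)(e(\theta X_1)-\varphi(\theta))\Big|^2 . \]
This is a nonnegative trigonometric polynomial of degree at most $2H$ and mean $\Gamma_0$, so its coefficients are bounded by $\Gamma_0$. The points $h\alpha$, $|h|\le2H$, are $1/(R\sqrt N)$-separated mod $1$. Parseval's formula and \eqref{moments} therefore give
\[ \int_0^1\E\Big(\sum_{j=1}^N\Gamma(S_{j-1}\alpha+y)\Big)^2\mathrm dy\le\Gamma_0^2\sum_{|h|\le2H}\E|W_N(h\alpha)|^2\ll\Gamma_0^2RN^2 . \]
By the Burkholder--Rosenthal inequality,
\[ \int_0^1\E Z_N(y)^4\,\mathrm dy\ll\Gamma_0^2RN^2+(R\sqrt N/Q)^2N\Gamma_0\ll R^3N^2/Q^2 . \]
Now \eqref{nikolskii} and Doob's inequality yield $\|\max_k\sup_y|Z_k(y)|\|_4\ll R\sqrt NQ^{-1/4}\le R^{-4}\sqrt N$. Summing over the sets $U$, we conclude that the frequencies outside $V$ contribute $O(1)$ to \eqref{Zpm} in $L^4$.

\medskip\noindent\emph{Step 3: frequencies in $V_0$.} We may assume $m\ge1$, since otherwise $V_0$ is empty. By \eqref{count2}, each dyadic range of $|h|$, and each dyadic range of $|\theta|$, contains $O(R^{21})$ points of $V$. Hence $|V_0|\ll R^{23}$ and $\sum_{V_0}1/|h\theta|\ll R^{24}$. On $V_0$ we have $|\theta|\ge\delta_m\ge R^C/(2\sqrt N)$ and $|h|\le2R^{20}q_m$. Put
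\begin{equation}\label{zeta}
\zeta_v(k)=2\pi^2|h\theta|\,\sigma N^{-1/2}\hat\chi(h)\frac{M_k(\theta)}{1-\varphi(\theta)} .
\end{equation}
Since $\widehat{\chi^\pm}(h)=\hat\chi(h)+O(1/H)$, relations \eqref{WM} and \eqref{moments} show that the contribution of $V_0$ to \eqref{Zpm} is
\begin{equation}\label{mainpart}
\sum_{v\in V_0}\frac{\zeta_v(k)}{2\pi^2|h\theta|}e(hy)
\end{equation}
up to an error $O(R^{24-C})$ in $L^4$.

The increments of $\zeta_v$ have conditional variance $\rho_v^2/N$. For $v\ne v'$ in $V_0$, including $v'=-v$, the conditional covariance of the $k$th increments of $\zeta_v$ and $\zeta_{v'}$ is $e((\theta-\theta')S_{k-1})$ times a constant of size $O(1/N)$. The distance of $\theta-\theta'$ from $\Z$ is $\gg1/(R^{21}q_m)$. Summing a geometric series, we find that the increments of $\zeta_v$ and $\zeta_{v'}$ over any time interval have, given the past, covariance
\begin{equation}\label{cross}
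\ll\frac1{N|1-\varphi(\theta-\theta')|}\ll R^{42-2C}=:\eta .
\end{equation}

Let $J_0=R^{100}$, $J=R^{8000}$ and $\e=R^{-400}$. The points $\lfloor jN/J_0\rfloor$ cut $(0,N]$ into long intervals, and the points $\lfloor jN/J\rfloor$ cut these into short intervals. Let $\mathbf Y\in\R^d$, $d\ll R^{123}$, list the real and imaginary parts of the increments of all $\zeta_v$, $v\in V_0$, $h>0$, over all long intervals. Write $\mathbf Y=\sum_{j\le J}\mathbf y_j$, where $\mathbf y_j$ is the contribution of the $j$th short interval. Define $\mathbf Y'$ and $\mathbf y_j'$ in the same way from $\rho_vg_v(k/N)$. By \eqref{moments} and \eqref{cross}, Lemma \ref{replacement} applies. If $M\ll\e^{-3}$, its error term is $O(\e)$.

Take for $f$ the indicator of the $\e/2$-neighborhood of a closed set in the maximum norm, mollified at scale $\e/2$. This shows that the probability that $\mathbf Y$ lies in the set exceeds the probability that $\mathbf Y'$ lies in its $\e$-neighborhood by at most $O(\e)$. By Strassen's theorem \cite{ST}, there is a coupling with $\P(|\mathbf Y-\mathbf Y'|_\infty>\e)\ll\e$. Extend it to the walk and the Brownian motions by means of conditional distributions.

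By \eqref{moments}, the largest fluctuation of $\zeta_v$ within a long interval has $L^4$-norm $O(J_0^{-1/4})$, and the same holds for $g_v$. Using H\"older's inequality on the exceptional event, we get
\[ \Big\|\max_{k\le N}|\zeta_v(k)-\rho_vg_v(k/N)|\Big\|_3\ll J_0\e+\e^{1/12}+J_0^{-1/4}\ll R^{-25} . \]
Thus \eqref{mainpart} differs from $G_{V_0}(y,0)$, taken at time $k/N$, by $O(1)$ in $L^3$, uniformly in $k$ and $y$.

\medskip\noindent\emph{Step 4: completing the series.} By Lemmas \ref{gluing} and \ref{gaussbounds} (iii), passing from $\osc G_{V_0}(\cdot,0)$ to $\osc G_{V_0}$ costs $O(1)$ in $L^4$. The points of $C_{(0,n]}$ with $|h\theta|>R^{20}$ contribute $\ll R^{-4}\sum_{i\le n}a_i\ll1$. All other missing points of nonzero weight lie in $C_{(m,n]}$, and contribute $O(\mathcal E_N)$ as in Step 2. These errors are bounded by seminorms of martingales, so Doob's inequality makes the bounds uniform in time.
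\end{proof}

\section{Proof of Theorem \ref{theorem2}}

Put $Y_N=\sigma\sqrt ND_N$, $\mu_n=\E F_n$ and $\sigma_n^2=\Var F_n$. In this section $\alpha$ is fixed, and constants may depend on it.

\subsection{Sufficiency in (i)}

Under \eqref{lindeberg} we have $a_n^*:=\max_{i\le n}a_i=o(s_n)$. By \eqref{few}, $\mathcal E_N\ll a_n^*+\sqrt R\log R=o(s_n)$. In view of Lemmas \ref{variance} and \ref{approx}, it is enough to prove that $(F_n-\mu_n)/\sigma_n$ is asymptotically standard normal.

Partition $(0,n]$ into at most $n/b+1$ intervals $I_j$ of length at most $b=\lceil s_n/a_n^*\rceil$. Since $b\to\infty$, Lemma \ref{additive} shows that $F_n-\mu_n$ differs from $\sum_j(F(I_j)-\E F(I_j))$ by $o(s_n)$ in $L^2$. The terms of this sum are independent. By \eqref{subgauss}, their third absolute moments add up to $O(\sqrt b\,a_n^*s_n^2)=o(\sigma_n^3)$. Lyapunov's theorem completes the proof.

\subsection{Necessity in (i)}

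Suppose that $a_n\gg s_n$ along a subsequence, and take $N=q_n^2-1$. Along this subsequence $a_n\to\infty$, $n(N)=n$, $\sqrt N\delta_n\to1$ and $\sqrt N/q_{n-1}\sim a_n$. We keep the notation of the proof of Lemma \ref{approx}, and put
\[ P_U(x)=\sigma N^{-1/2}\sum_{v\in U\cap V}\hat\chi(h)W_N(\theta)e(v\cdot x) . \]
The coefficients have $L^1$-norm $O(1/|h\theta|)$. We first show that
\begin{equation}\label{decomp}
\Big\|Y_N-\osc P_{V_0}-\sum_{m<i\le n}\osc P_{L_i}\Big\|_1\ll\log^3R .
\end{equation}
By Lemma \ref{cones}, the points of $V\setminus V_0$ outside the lines $L_i$ contribute $O(\log^3R)$ to \eqref{Zpm}. Replacing $\widehat{\chi^\pm}$ by $\hat\chi$ costs $O(1)$ on $V_0$, and $O((q_i/H)\log R)$ on $L_i\cap V$. Here $\sum_{i\le n}q_i\ll H$ by the choice of $N$. It remains to apply Lemma \ref{gluing} with $j=0$ and $m\le j<n$. Each modulus $\Omega_j$, $\Omega_j'$ that occurs has expectation $O(\log^2R)$. Indeed, this bound holds for the part in $K_j$ by Lemma \ref{cones} (iii). The $r$th strip in the proof of Lemma \ref{gaussbounds} (iii) contains $O(\min\{2^r,R^{21}\})$ points of $V$, each contributing $O(2^{-r})$. This proves \eqref{decomp}.

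By \eqref{few}, the indices with $a_i\le\sqrt R$ contribute $o(s_n)$ to the sum in \eqref{decomp}, and the number of other indices is bounded. Pass to a subsequence along which this number is constant and each of the corresponding ratios $a_i/s_n$ converges. Call an index \emph{large} if the limit is positive. Then $n$ is large, and only large indices matter in \eqref{decomp}. Moreover, the terms $\ell v_{i-1}$ with $|\ell|>T$ contribute $O(s_n/T)$ in $L^1$. For fixed $T$, consider
\begin{enumerate}
\item[(a)] the variable $\Theta=(\osc P_{V_0}-\mu_m)/s_n$;
\item[(b)] the variables $\zeta_v(N)$ in \eqref{zeta}, where $v=\ell v_{i-1}$, $1\le\ell\le T$, and $i<n$ is large;
\item[(c)] the process $S_{\lfloor Nt\rfloor}/(\sigma\sqrt N)$, $0\le t\le1$.
\end{enumerate}
The variable $\Theta$ is tight by Steps 3 and 4 and \eqref{subgauss}, so we may assume that it converges in distribution. We claim that (b) converges to independent standard complex Gaussians, that (c) converges to a Brownian motion $B$, and that the convergence is joint, with the three limits independent.

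Let $\tilde z_k$ be a fixed real linear combination of the real and imaginary parts of the $k$th increments of the martingales in (b), plus $u(k/N)X_k/\sqrt N$ with a fixed step function $u$. Then $|\tilde z_k|\ll(1+|X_k|)/\sqrt N$. Put $\phi_k=\E(e^{i\tilde z_k}\mid X_1,\dots,X_{k-1})=1+O(1/N)$. The frequencies $h$ in (b) are eventually distinct and $o(q_{n-1})$. Hence, in the sum of the conditional variances of the $\tilde z_k$, the off-diagonal terms are $\ll N^{-1}\max_k|W_k(h\alpha)|+N^{-1}$ with $0<|h|<q_{n-1}$. By \eqref{moments} they are $O(q_{n-1}/\sqrt N)=o(1)$ in $L^2$. The diagonal terms converge to the variance $\varsigma^2$ of the corresponding combination of the claimed independent limits. The conditional Lindeberg condition holds, so $\prod_{k\le N}\phi_k\to e^{-\varsigma^2/2}$ in probability.

If $m=0$, then $\Theta=0$, and the claim follows from $\E\prod_k(e^{i\tilde z_k}/\phi_k)=1$ and the tightness in Donsker's theorem. Otherwise, let $z_j$ be the sum of the $\tilde z_k$, and $r_j$ the product of the $e^{i\tilde z_k}/\phi_k$, over the $j$th short interval. The points in (b) have second coordinate $O(\delta_{i-1}/a_i)=o(\delta_m)$, whereas $|\theta|\ge\delta_m$ on $V_0$. The computation leading to \eqref{cross} therefore gives $\E_jz_j\mathbf y_j=O(\eta)$. Up to $o(1)$, the variable $\Theta$ is a function of $\mathbf Y$ with Lipschitz constant $O(R^{124})$. For fixed real $w$, let $f$ be the corresponding function $e^{iw\Theta}$, mollified at scale $\e$. Applying Lemma \ref{replacement} once with these $r_j$ and once with $r_j=1$, we obtain
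\[ \E\exp\Big(iw\Theta+i\sum_{k\le N}\tilde z_k\Big)=e^{-\varsigma^2/2}\,\E e^{iw\Theta}+o(1) . \]
This proves the claim.

We may assume that $\theta_{n-1}$ has a fixed sign, and absorb this sign into $B$. The coefficient of $P_{L_n}/a_n$ at $\ell v_{n-1}$ then converges to $\sigma\hat\chi(\ell)\int_0^1e(\ell\sigma B(t))\,\mathrm dt$. Letting $T\to\infty$, we deduce from \eqref{decomp} that
\[ \frac{Y_N-\mu_m}{s_n}\overset{d}{\longrightarrow}Z+c\mathcal D,\qquad\mathcal D=\osc_y\int_0^1\chi(\sigma B(t)+y)\,\mathrm dt , \]
where $c>0$ and $Z$ is independent of $\mathcal D$. The variable $\mathcal D\in[0,1]$ is the discrepancy of the occupation measure of $\sigma B$ mod $1$. It is not constant: it is near $1$ when $\sigma B(t)$ stays near $0$, and near $0$ when $\sigma B(t)$ stays near $t$. By Cram\'er's decomposition theorem, $Z+c\mathcal D$ is neither normal nor constant. By the convergence of types theorem, no affine normalization of $D_N$ converges to $\mathcal N(0,1)$.

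\subsection{Proof of (ii)}

Now the $a_i$ are bounded. Hence $n(N)\asymp\log N$, $\mu_n\ll n$, $\sigma_n^2\asymp n$ and $\mathcal E_N\ll\log^3n$. Replacing $N$ by $2N$ changes $n$, $\mu_n$ and $\sigma_n$ by $O(1)$. Put $\psi_n=\sigma_n\sqrt{2\log n}$. By Lemma \ref{approx}, we have to show that $\limsup\pm(Y_N-\mu_n)/\psi_n=1$ a.s. The error in that lemma exceeds $\sqrt n$ with probability $O(n^{-5/4})$.

We first prove that for fixed $0<x\le6/5$,
\begin{equation}\label{moderate}
\P\left(\pm(F_n-\mu_n)>x\psi_n\right)=n^{-x^2+o(1)} .
\end{equation}
Partition $(0,n]$ into $k=\lfloor n^{1/10}\rfloor$ intervals $I_j$ of nearly equal length, and put $\Sigma=\sum_j(F(I_j)-\E F(I_j))$. By Lemma \ref{additive}, $\Var\Sigma\sim\sigma_n^2$ and $\P(|F_n-\mu_n-\Sigma|>\sqrt n)\ll n^{-8/5}$. By independence and \eqref{subgauss},
\[ \log\E e^{y\Sigma/\sigma_n}=\frac{y^2\Var\Sigma}{2\sigma_n^2}+O(|y|^3k^{-1/2})\qquad(|y|\le\sqrt k). \]
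The G\"artner--Ellis theorem \cite[Section 2.3]{DZ} with speed $\log n$ now gives \eqref{moderate}.

For the upper bound, consider $\tilde F(t)=F_n(t)/\sqrt t$, $1/2\le t\le1$. Each $\tilde F(t)$ is distributed as $F_n$. For given $t,t'$, the families $g_v(t)/\sqrt t$ and $g_v(t')/\sqrt{t'}$ can be written as $ag_v+bg_v'$ and $ag_v-bg_v'$, where $g,g'$ are independent standard families and $b^2\ll|t-t'|$. Given $g$, the difference $\tilde F(t)-\tilde F(t')$ is an odd function of $g'$ with Lipschitz constant $O(\sqrt{n|t-t'|})$. It is therefore subgaussian at this scale. By Dudley's chaining bound, for any interval of length $\delta$,
\[ \P\left(\text{the oscillation of }\tilde F\text{ on the interval exceeds }y\sqrt{\delta n}\right)\ll e^{-cy^2} \]
with some $c>0$. Let $1<x<x'\le6/5$. Use \eqref{moderate} on a grid of small fixed mesh $\delta$, and the last estimate between the grid points. We get $\P(\sup_t|\tilde F(t)-\mu_n|>x'\psi_n)\le n^{-x^2+o(1)}$. Now apply Lemma \ref{approx} with $N=2^r$ and $N/2\le k\le N$. Since $n\asymp r$, the Borel--Cantelli lemma yields $\limsup|Y_N-\mu_n|/\psi_n\le1$ a.s. In particular, $Y_N=O(\log N)$ a.s.

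For the lower bound, let $N_r=\sum_{j\le r}(j!)^2$, and let $D^{(r)}$ be the discrepancy of the points $\{S_k\alpha\}$, $N_{r-1}<k\le N_r$. The discrepancy is invariant under rotations, so the variables $Y^{(r)}=\sigma r!\,D^{(r)}$ are independent, and $Y^{(r)}$ is distributed as $Y_{(r!)^2}$. We have $|N_rD_{N_r}-(r!)^2D^{(r)}|\le N_{r-1}D_{N_{r-1}}$ and $N_{r-1}/N_r\ll r^{-2}$. The upper bound thus gives $Y_{N_r}=Y^{(r)}+O(\log r)$ a.s. Let $n=n(N_r)\asymp r\log r$ and $0<x<1$. By \eqref{moderate} and Lemma \ref{approx},
\[ \P\left(\pm(Y^{(r)}-\mu_n)>x\psi_n\right)\ge r^{-x^2+o(1)} . \]
These probabilities have a divergent sum, and the second Borel--Cantelli lemma finishes the proof. \qed

\section{Proof of Theorem \ref{theorem3}}

We use the following classical facts \cite{IK}. Under the Gauss measure, whose density is bounded above and below, the sequence $a_i$ is stationary and exponentially $\psi$-mixing, with $\P(a_i\ge k)=\log_2(1+1/k)$. Under the Gauss or the Lebesgue measure, $\log q_k=\pi^2k/(12\log2)+O(\sqrt k)$ in probability, and the points $a_i/k$, $i\le k$, converge to a Poisson process on $(0,\infty]$ with intensity $\mathrm dx/(x^2\log2)$.

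Put $\nu=\lfloor(6\log2/\pi^2)\log N\rfloor$. With probability tending to $1$ we have $|n(N)-\nu|\le\nu^{2/3}$ and $\max_{i\le2\nu}a_i\le\nu^2$, hence $\log R\ll\log\nu$. Since $\E\min\{a_i,\nu^2\}\ll\log\nu$, the quantities
\[ \sum_{|i-\nu|\le2\nu^{2/3}}a_i,\qquad\mathcal E_N,\qquad\sum_{i\le\nu}\e_ia_i \]
are all $o(\nu)$ in probability. Apply Lemma \ref{approx}, Lemma \ref{gaussbounds} (ii) and \eqref{universal} conditionally on $\alpha$. Their constants are uniform in $\alpha$, so we may replace $Y_N$ by $F_\nu^\circ$.

The Fourier expansion of the Brownian bridge shows that the variables
\[ \xi_i=\osc_y\sum_{\ell\ne0}\frac{g_{\ell v_{i-1}}}{2\pi^2\ell^2}e(\ell y) \]
are independent copies of the variable $\xi$ in \eqref{xi}. They are also independent of $\alpha$. By \eqref{cf} and Lemmas \ref{cones} and \ref{gaussbounds}, we have $\|F^\circ(\{i\})-a_i\xi_i\|_4\ll1$ given $\alpha$, and these errors are conditionally independent. Lemma \ref{additive} with one-point intervals gives
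\[ F_k^\circ=\sum_{i\le k}a_i\xi_i+f_k(\alpha)+O(\sqrt k)\ \text{ in }L^2,\qquad f_k(\alpha)=\E(F_k^\circ\mid\alpha)-\E\xi\sum_{i\le k}a_i , \]
where $|f_k|\ll k$ uniformly. Lemmas \ref{additive} and \ref{shift} show that $f_{j+k}(\alpha)=f_j(\alpha)+f_k(\alpha_j)+O(1)$. By Kingman's subadditive ergodic theorem, applied to $f_k$ plus a constant, $f_k/k$ converges a.e.\ to a universal constant.

It remains to consider $\nu^{-1}\sum_{i\le\nu}a_i\xi_i$. Put $b=\E\xi/\log2$ and fix $\e>0$. Under the Gauss measure, the terms with $a_i\le\e\nu$ contribute $b\log(\e\nu)+c_1+o(1)$ to the mean, and by $\psi$-mixing their contribution has variance $O(\e)$. Here $c_1$, and $c_2$ below, are universal constants. The same mean square bound holds under the Lebesgue measure. The other terms converge to a compound Poisson variable. Letting $\e\to0$, we find that $\nu^{-1}\sum_{i\le\nu}a_i\xi_i-b\log\nu$ converges to the law whose characteristic function has logarithm
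\[ ic_1u+\lim_{\e\to0}\frac1{\log2}\E\left(\int_\e^\infty\frac{e^{iu\xi x}-1}{x^2}\,\mathrm dx+iu\xi\log\e\right)=ic_2u-b\left(\frac\pi2|u|+iu\log|u|\right). \]
Since $b\nu=\kappa\log N+O(1)$, division by $b$ gives the theorem. \qed

\section{Proof of Theorem \ref{theorem1}}

Let $p$ be the length of the period of $\alpha$, and let $\alpha'$ be the common value of $\alpha_j$ for large multiples $j$ of $p$. For positive multiples $k$ of $p$, let $\mu(k)$ and $\sigma(k)$ denote the mean and the standard deviation of $F_{\alpha'}^\circ((0,k])$.

By Lemmas \ref{additive} and \ref{shift}, $\mu(k+k')=\mu(k)+\mu(k')+O(1)$. Fekete's lemma, applied in both directions, gives $\mu(k)=c'k+O(1)$ for some $c'$. Consequently $\E F_n^\circ=c'n+O(1)$. Next, cut $(0,n]$ into intervals of length $k$ and a remainder. The same two lemmas give
\[ \limsup_{n\to\infty}\left|\sqrt{\frac{\Var F_n^\circ}n}-\frac{\sigma(k)}{\sqrt k}\right|\ll\frac1{\sqrt k} . \]
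As $k$ can be arbitrarily large, $\Var F_n^\circ/n$ converges to a limit $\tau'^2$. Both $c'$ and $\tau'$ are positive by Lemma \ref{variance}. By Lemma \ref{shift} they do not change when $\alpha$ is replaced by $\alpha_j$, so they depend only on the period.

The denominators $q_i$ eventually satisfy a periodic linear recursion. Hence $n(N)=b\log N+O(1)$, where $b>0$ depends only on the period. Put $c(\alpha)=bc'$ and $\tau(\alpha)=\sqrt b\,\tau'$. From Lemmas \ref{variance} and \ref{approx} and from \eqref{universal} we obtain
\[ \E Y_N=c(\alpha)\log N+O\Big((\log\log N)^3+\sum_{i\le n(N)}\e_i\Big),\qquad\Var Y_N\sim\tau(\alpha)^2\log N . \]
The sum of the $\e_i$ is $o(\log N)$, and it is bounded under \eqref{logmoment}. The CLT and the LIL now follow from Theorem \ref{theorem2}. \qed

\end{document}
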